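# COUNTING BI-EMBEDDABLE MODELS OF SUPERSTABLE THEORIES, AND THE FAILURE OF GOODRICK'S CONJECTURE

Claude

*Autonomous unpublished manuscript*

## Introduction

Once the models of a theory have been classified, one expects to know whether two models which embed elementarily in each other must be isomorphic. If they must, the theory has the *Schröder–Bernstein property*, SB. Nurmagambetov [Nu] showed that an $\aleph_0$-stable theory has SB iff it is non-multidimensional (nmd). Goodrick [Go] proved that a countable theory with SB is superstable, nmd and has NOTOP. These conditions do not suffice. For example, with refining equivalence relations an automorphism can move a strong type along an infinite orbit, and dimensions can be shifted along that orbit. The main conjecture of [Go] (Conjecture 2.1 there) says that every obstruction is of this sort:

> $\bigotimes$ $T$ has SB iff $T$ is classifiable and has no *wandering type*, i.e. there are no $M$, $f\in\mathrm{Aut}(M)$ and non-algebraic $q\in S(M)$ with the types $f^n(q)$ pairwise almost orthogonal.

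Goodrick and Laskowski [GL1] proved a version of $\bigotimes$ for countable weakly minimal theories. Their criterion compares $f^n(q)$ with $q\otimes\dots\otimes f^{n-1}(q)$, and it is $\Pi^1_1$. In [GL2] they solved the corresponding problem for $\aleph_\epsilon$-saturated models of superstable theories. They also showed that a superstable nmd theory acquires SB when an $\aleph_\epsilon$-saturated model is named, and asked which sets of constants have this effect on a classifiable nmd theory.

Here $\bigotimes$ is refuted, and we show that no criterion of the same form can replace it. All theories are complete and, except when constants are added in (C), countable.

**(A)** There is a classifiable nmd theory of $U$-rank 2, without wandering types, which fails SB. Among such theories SB is $\Pi^1_2$-hard (2.1, 2.9).

**(B)** For superstable $T$, the families of pairwise non-isomorphic bi-embeddable models are either arbitrarily large or all of size $\le\beth_2$. The second case holds iff $T$ is nmd, has NOTOP, and every countable extension of a countable model is *recurrent* (1.5).

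**(C)** Every classifiable nmd theory has a countable model $M$ such that naming any set containing $M$ gives SB (1.6). Naming $\mathrm{acl}^{eq}(\emptyset)$ is not enough (2.10), and no $\Sigma^1_2$ condition on the set of constants is necessary and sufficient (2.9).

We also refute Conjecture 2.2 of [Go], that SB passes to definable sets (2.10). We do not give a criterion for SB itself among the theories in the second case of (B).

The use of addition and absorption in §1 parallels Shelah [Sh 401]. There a model is cut into independent pieces, which are counted by dimensions. An addition theorem says that an independent sum is determined by its summands, and superfluous summands are absorbed. For $\aleph_\epsilon$-saturated models the pieces can be matched through $\omega$ approximations by $\epsilon$-finite sets; for arbitrary models they cannot [BH]. In §1 we use addition and absorption with the countable pieces themselves, and apply them to embeddings. In §2 we arrange that the approximations to an isomorphism between a piece and its shift are governed by a prescribed tree, so that they converge only along a branch.

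For §1 the reader needs the forking calculus and the facts quoted in 1.3. The main steps are 1.10, which says that a model has few large dimensions, and 1.11, which says that under recurrence bi-embeddable models have the same ones. Apart from 1.1, §2 does not depend on §1. The appendix deals with absoluteness.

**Notation.** Embeddings are elementary. $X\downarrow_M Y$ means that $X,Y$ are independent over $M$. $X$ *dominates* $Y$ over $M$ if every set independent from $X$ over $M$ is independent from $X\cup Y$ over $M$. A model is *minimal* over $X$ if no proper elementary submodel contains $X$. $T$ is nmd if no non-algebraic stationary type is orthogonal to $\emptyset$; this implies NDOP. We write $M\subseteq_{na}N$ if $M\prec N$ and every formula over a finite $F\subseteq M$ with a solution in $N\setminus M$ has one in $M\setminus\mathrm{acl}(F)$. Throughout, $\lambda=2^{\aleph_0}$.

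## §1 Recurrent extensions

**1.1 Definition.** Two models are *siblings* if each embeds in the other. We count siblings up to isomorphism. $T$ has *few siblings* if some cardinal bounds the number of siblings of every model of $T$.

**1.2 Convention.** We work in $\mathfrak C^{eq}$. Except in 1.5 and its proof, in this section $T$ is countable, superstable, nmd and has NOTOP.

**1.3 Fact.** 1) If $\langle C_i:i\in I\rangle$ is independent over $M$ and $X$ is a set, then $\bigcup_{i\notin J}C_i\downarrow_M X$ for some $J\subseteq I$ with $|J|\le|X|+\aleph_0$.

2) If $M$ is a model, $M\subseteq X$ and $Y$ is atomic over $X$, then $X$ dominates $Y$ over $M$.

3) If the models $C_i\succ M$ are independent over $M$, then some model is constructible and minimal over $M\cup\bigcup_iC_i$.

4) Every $N$ has a countable $M\subseteq_{na}N$. For any $M\subseteq_{na}N$:

- (a) if $M\prec M'\prec N$ and $M'\ne N$, then $c\downarrow_M M'$ for some $c\in N\setminus M$;
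- (b) if $M\subseteq X\subseteq N$, then there is a model $M^*$ with $X\subseteq M^*\prec N$ and $|M^*|=|X|$ which is dominated by $X$ over $M$.

Parts (1), (2) are standard, and (3) is the structure theory of [Sh:c, XII]; see also [HHL]. Part (4) is from [BeSh 307]; see [LU, A.4]. For (4)(a), some regular type over $M'$ is realized in $N$. By nmd it is not orthogonal to $M$, so the three model lemma applies.

**1.4 Definition.** 1) $N$ is a *sum* of the models $C_i\succ M$ over $M$, written $N=\bigoplus_iC_i$, if the $C_i$ are independent over $M$ and $N$ is minimal over $M\cup\bigcup_iC_i$. A *copy* of $C$ is a model isomorphic to $C$ over $M$. We also write $\oplus$ for a sum of independent copies, and $C^{(\kappa)}$ for a sum of $\kappa$ copies of $C$. By 1.7 these are well defined up to isomorphism over $M$.

2) Let $M\prec N$ be countable and let $C$ be a countable proper extension of $M$. Then $\dim(C/M,N)$ is the supremum of the sizes of families of copies of $C$ in $N$ which are independent over $M$. Let $\Theta(N)$ be the set of all such dimensions which are $>\lambda$, as $M$ and $C$ vary.

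3) Let $M\prec C$ be countable and $f:M\to M$ an embedding. Extend $f$ to an elementary map $\hat f$ on $C$ with $\hat f(C)\downarrow_{f(M)}M$. Let $f_*C$ be a sum of $M$ and $\hat f(C)$ over $f(M)$, regarded as an extension of $M$.

4) In the situation of (3) put $C_0=C$, $C_{n+1}=f_*C_n$, and, over $M$,
$$D=\bigoplus_{n\ge1}C_n^{(\omega)},\qquad B=C^{(\omega)}\oplus D.$$
We say $C$ is *$f$-recurrent* if $B\oplus D$ contains a copy of $C$ which is independent from $B$ over $M$. We say $T$ is *recurrent* if this holds for all $M,C,f$ as in (3).

The results of this section are the following two.

**1.5 Theorem.** *For a countable superstable $T$ the following are equivalent:*

- *(a) $T$ has few siblings;*
- *(b) every model of $T$ has at most $\beth_2$ siblings;*
- *(c) $T$ is nmd, has NOTOP and is recurrent.*

**1.6 Theorem.** *Suppose every infinite set definable over a finite $F\subseteq M$ has a point in $M\setminus\mathrm{acl}(F)$. Then $\mathrm{Th}(\mathfrak C,a)_{a\in A}$ has SB for every $A\supseteq M$.*

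A countable $M$ as in 1.6 is obtained by closing off $\omega$ times.

$$*\qquad*\qquad*$$

We begin with addition and absorption.

**1.7 Claim.** *Let the models $C_i\succ M$ $(i\in I)$ be independent over $M$.*

*1) A model is a sum of the $C_i$ iff it is prime over their union, and then it is constructible over the union.*

*2) Suppose the embeddings $h_i:C_i\to N'$ agree on $M$, and their ranges are independent over the image of $M$. Then $\bigcup_ih_i$ extends to an embedding of $\bigoplus_iC_i$ into $N'$. It is onto if $N'$ is a sum of the ranges.*

*3) Let $I$ be partitioned into sets $I_j$, and let $B_j=\bigoplus_{i\in I_j}C_i$. Then the $B_j$ are independent over $M$. A model containing them is a sum of the $B_j$ iff it is a sum of the $C_i$.*

*4) Suppose the $C_i$ are countable, $N=\bigoplus_iC_i$, and $X\subseteq N$, $L_0\subseteq I$ are countable. Then $X\subseteq E\prec N$ for some sum $E=\bigoplus_{i\in L}C_i$ with $L\supseteq L_0$ countable.*

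*Proof.* 1) Let $N_0$ be as in 1.3(3). It embeds onto any minimal model, and any prime model embeds onto it.

2) Types over models are stationary, so $\bigcup_ih_i$ is elementary. Use (1) and minimality.

3) Independence follows from 1.3(2), applied to one $j$ at a time. A model minimal over $\bigcup C_i$ is minimal over $\bigcup B_j$. Conversely, given a model containing $\bigcup C_i$, embed each $B_j$ in it over its summands. The images are again independent, so by (2) a sum of the $B_j$ is prime over $\bigcup C_i$.

4) Fix a construction of $N$ over $\bigcup C_i$. Choose a countable $E\prec N$ containing $X$, $M$ and the $C_i$ for $i\in L_0$, with two closure properties. It contains the parameters of the isolating formula of each of its elements, and it includes $C_i$ whenever it meets $C_i\setminus M$. The construction restricts to a construction of $E$ over the $C_i$ which it includes. $\square_{1.7}$

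**1.8 Claim.** *Let $M\subseteq_{na}N$.*

*1) If $M\prec B\prec N$, $M\subseteq A\subseteq N$ and $A\downarrow_MB$, then $N=B\oplus R$ for some $R\supseteq A$.*

*2) If $M\prec B\prec N$ and $B\oplus B\cong B$ over $M$, then $N\oplus B\cong N$ over $M$.*

*3) If $M$ is countable, then $N$ is a sum of countable proper extensions of $M$.*

*Proof.* 1) Let $R\supseteq A$ be a maximal subset of $N$ with $R\downarrow_MB$. By 1.3(4)(b) it is a model. If $B\cup R\subseteq M'\prec N$ and $M'\neq N$, then 1.3(4)(a) gives an element which can be added to $R$. So $N$ is minimal over $B\cup R$.

2) By (1) and 1.7, $N\oplus B\cong R\oplus B\oplus B\cong R\oplus B=N$.

3) Take a maximal independent family of countable proper extensions of $M$ in $N$. If $N$ is not minimal over it, take $c$ as in 1.3(4)(a). Then 1.3(4)(b), applied to $M\cup\{c\}$, gives a further member. $\square_{1.8}$

*Proof of 1.6.* The argument is the one Bumby [Bu] used for injective modules. By the hypothesis, $M\subseteq_{na}N$ for every $N\succ M$. We may assume that the two siblings satisfy $A\subseteq N_1\prec N_0$, and that $f:N_0\to N_1$ is an embedding over $A$.

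By 1.8(1) write $N_0=N_1\oplus C$ over $M$. Then $f^n(C)\downarrow_Mf^n(N_1)$, and $f^n(N_1)$ contains $A$ and every $f^m(C)$ with $m>n$. So $A,C,f(C),f^2(C),\dots$ are independent over $M$. By 1.3(2) and 1.8(1), for some $R\supseteq A$,
$$N_1=R\oplus\bigoplus_{n\ge1}f^n(C),\qquad\text{hence}\qquad N_0=R\oplus\bigoplus_{n\ge0}f^n(C).$$
Each $f^n(C)$ is a copy of $C$. So $N_0\cong N_1$ over $R$, by 1.7(2). $\square_{1.6}$

**1.9 Observation.** *1) If $\dim(C/M,N)>|X|+\aleph_0$, then some copy of $C$ in $N$ is independent from $X$ over $M$.*

*2) If $M\prec M_1\prec N$ and $M_1$ is countable, then*
$$\dim(C/M,N)+\aleph_0=\dim((M_1\oplus C)/M_1,N)+\aleph_0.$$

*Proof.* 1) By 1.3(1).

2) Given independent copies of $C$, discard countably many so that the rest are jointly independent from $M_1$. Form the sum of each with $M_1$ inside $N$. These sums are independent over $M_1$, by 1.3(2). The other inequality holds by transitivity of non-forking. $\square_{1.9}$

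**1.10 Claim.** *Let $N=\bigoplus_{i\in I}C_i$ over $M_0$, with $M_0$ and the $C_i$ countable. Let $I$ be partitioned into at most $\lambda$ classes $I_j$, such that summands in the same class are isomorphic over $M_0$. Then every $\kappa\in\Theta(N)$ is the supremum of some of the cardinals $|I_j|$.*

*Consequently $|\Theta(N)|\le\lambda$ for every model $N$.*

*Proof.* Let $\kappa=\dim(C/M,N)>\lambda$, and suppose $\sup\{|I_j|:|I_j|\le\kappa\}<\kappa$. By 1.7(4), $M\subseteq E_0=\bigoplus_{i\in L_0}C_i\prec N$ with $L_0$ countable. Let $J$ be the union of $L_0$ and the classes of size $\le\kappa$. Then $|J|<\kappa$. By 1.9(1) there is a copy $C'$ of $C$ in $N$ which is independent from $E_0\cup\bigcup_{i\in J}C_i$ over $M$.

By 1.7(4), $E_0\cup C'\subseteq E=\bigoplus_{i\in L}C_i\prec N$ with $L\supseteq L_0$ countable. Inside $E$ let $E_1$ be a sum of $E_0$ and the $C_i$ for $i\in(L\cap J)\setminus L_0$. Then

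$(*)$ $\quad E=E_1\oplus\bigoplus_{i\in L\setminus J}C_i$ and $C'\downarrow_ME_1$.

[Why? The first part is 1.7(3). The second is 1.3(2), as $E_1$ is atomic over $E_0\cup\bigcup_{i\in L\cap J}C_i$, which contains $M$.]

Every class meeting $L\setminus J$ has size $>\kappa$. So there are pairwise disjoint sets $L^\xi\subseteq I\setminus J$ for $\xi<\kappa^+$, each in class-preserving bijection with $L\setminus J$. Choose sums $E^\xi=E_1\oplus\bigoplus_{i\in L^\xi}C_i$ inside $N$. They are independent over $E_1$ and isomorphic to $E$ over $E_1$. By $(*)$ the images of $C'$ are $\kappa^+$ copies of $C$ independent over $M$, a contradiction.

For the last sentence use 1.8(3), with the isomorphism types over $M_0$ as classes. A set of $\le\lambda$ cardinals has $\le\lambda$ suprema of subsets. $\square_{1.10}$

**1.11 Claim.** *If $T$ is recurrent and $N,N'$ are siblings, then $\Theta(N)=\Theta(N')$.*

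*Proof.* By symmetry it is enough to prove $\Theta(N')\subseteq\Theta(N)$. We may assume $N'\prec N$. Let $g:N\to N'$ be an embedding, and let $\kappa=\dim(C/M,N')>\lambda$. By 1.9(2) we may enlarge $M$ inside $N'$ so that $g(M)\subseteq M$. Put $f=g\restriction M$ and $\theta=\dim(C/M,N)$, so $\theta\ge\kappa$. We show that $\kappa\ge\theta$. Let $C_n,D,B$ be as in 1.4(4).

$(*)$ $\quad\dim(C_n/M,N')\ge\theta$ for all $n\ge1$.

[Why? Suppose $\dim(C_n/M,N)\ge\theta$, as holds for $n=0$. Applying $g$ gives $\dim(\hat f(C_n)/f(M),N')\ge\theta$. By 1.9(2), $\dim(C_{n+1}/M,N')\ge\theta$. Since $N'\prec N$, the induction continues.]

Choose a copy of $C^{(\omega)}$ in $N'$. By $(*)$ and 1.9(1) we can then choose, in $\theta$ steps, $\theta$ copies of each $C_n$ $(n\ge1)$ in $N'$, each independent over $M$ from all earlier choices. Group them into independent copies $D_\xi\prec N'$ of $D$, for $\xi<\theta$.

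Inside $N'$ form $B=C^{(\omega)}\oplus D_0$ and the sums $B\oplus D_\xi$ for $0<\xi<\theta$. These sums are independent over $B$. By recurrence each contains a copy of $C$ independent from $B$ over $M$. The $\theta$ copies so obtained are independent over $M$. $\square_{1.11}$

**1.12 Claim.** *If $T$ is not recurrent, then it does not have few siblings.*

*Proof.* Suppose $C$ is not $f$-recurrent; in particular $C\ne M$. Fix a large $\theta$, and for $\lambda<\kappa\le\theta$ let
$$N_\kappa=C^{(\kappa)}\oplus\bigoplus_{n\ge1}C_n^{(\theta)}.$$

$(*)_1$ The $N_\kappa$ are siblings.

[Why? Each embeds in $N_\theta$. Conversely, map the $\xi$-th copy of $C_n$ in $N_\theta$ into the $\xi$-th copy of $C_{n+1}$ in $N_\kappa$ by $\hat f$. The images are independent over $M$, and each is independent from $M$ over $f(M)$. So they are independent over $f(M)$, and 1.7(2) applies.]

$(*)_2$ $\dim(C/M,N_\kappa)=\kappa$ for $\kappa<\theta$.

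[Why? Let $J$ index the $\kappa$ summands $C$, together with $\aleph_0$ summands $C_n$ for each $n\ge1$. If the dimension is $>\kappa$, some copy $C'$ of $C$ is independent from all these over $M$. By 1.7(4), $C'$ lies in a sum $E$ indexed by a countable set $L$. We may require $L$ to index infinitely many summands $C$ and, for each $n\ge1$, infinitely many summands $C_n$ both in and outside $J$. Then $E=B\oplus D$, where $B$ is indexed by $L\cap J$ and $D$ by $L\setminus J$. By 1.3(2), $C'\downarrow_MB$. So $C$ is $f$-recurrent, a contradiction.]

By $(*)_2$ and 1.10, $\kappa\in\Theta(N_\kappa)\subseteq\{\kappa,\theta\}$ for $\kappa<\theta$. So these models are pairwise non-isomorphic. $\square_{1.12}$

*Proof of 1.5.* (b)$\Rightarrow$(a) is trivial.

(c)$\Rightarrow$(b). Let $N'$ be a sibling of $N$, and let $M\subseteq_{na}N'$ be countable. By 1.8(3), $N'\cong\bigoplus_CC^{(\mu_C)}$, where $C$ ranges over the $\le\lambda$ isomorphism types of countable proper extensions of $M$. Put $d_C=\dim(C/M,N')$, so $\mu_C\le d_C$.

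We claim that $N'$ contains a copy of $B^*=\bigoplus\{C^{(d_C)}:d_C>\lambda\}$. Well order the pairs $(\xi,C)$ with $\xi<d_C$ and $d_C>\lambda$, comparing $\xi$ first. Such a pair has at most $|\xi|+\lambda<d_C$ predecessors, so 1.9(1) provides the next copy at each step.

As $B^*\oplus B^*\cong B^*$, by 1.8(2) we have $N'\cong N'\oplus B^*$. So we may assume $\mu_C=d_C$ whenever $d_C>\lambda$. By 1.11, each $\mu_C$ is now $\le\lambda$ or belongs to $\Theta(N)$. By 1.10 this leaves at most $\lambda$ values. There are at most $\lambda$ isomorphism types for $M$, hence at most $\lambda^\lambda=\beth_2$ for $N'$.

(a)$\Rightarrow$(c). By [Go, §4], a theory with OTOP has, for arbitrarily large $\theta$, a family of $2^\theta$ pairwise non-isomorphic siblings. So by 1.12 it remains to exclude multidimensionality. This is the usual dimension argument (compare [Go, §5]).

Suppose $q_0$ is a regular type over a finite $a$, orthogonal to $\emptyset$. Let $Z$ be saturated, of a large cardinality $\theta$, and independent from $a$. For infinite $\kappa<\theta$ let $X$ consist of $a$ and a Morley sequence in $q_0$ of length $\kappa$, and let $N_\kappa$ be $\aleph_\epsilon$-prime over $Z\cup X$. It has size $\theta$, so it is a sibling of $Z$.

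Let $q$ be a regular type over a finite $b\subseteq N_\kappa$. If $q\not\perp Z$, then $q$ is non-orthogonal to a regular type over a finite subset of $Z$. So its dimension in $N_\kappa$ is $\theta$ ([Sh:c, V, §1]). If $q\perp Z$, its dimension is at most $\kappa$.

[Why? Take $Z_0\subseteq Z$ of size $\kappa$ with $bX\downarrow_{Z_0}Z$. A Morley sequence in $q$ of length $\kappa^+$ is, after discarding $\kappa$ members, a Morley sequence over $Z_0bX$. By orthogonality it is one over $ZbX$. But $N_\kappa$ contains no uncountable indiscernible set over $Z\cup X$, by [Sh:c, IV, 4.18].]

Since $q_0\perp Z$, the cardinal $\kappa$ is the largest such dimension below $\theta$. So the $N_\kappa$ are pairwise non-isomorphic. $\square_{1.5}$

**1.13 Remark.** The bound $\beth_2$ is attained, by a variant of an example in [Go, §3]. Let $T=\mathrm{Th}(\mathbb Z_2,+)$, the theory of the 2-adic integers. Its models are the groups $(W\cap\mathbb Z_2)\oplus\mathbb Q^{(\kappa)}$, with $W\ne0$ a $\mathbb Q$-subspace of $\mathbb Q_2$, and pure embeddings between them are elementary. Siblings have the same $\kappa$, so $T$ has few siblings.

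Let $t$ be a transcendental unit and $\langle b_i:i<\lambda\rangle$ a basis of $\mathbb Q_2$ over $\mathbb Q(t)$. For $J\subseteq\lambda$ let $W_J$ be spanned by $\{t^nb_i:n\ge1,\ i<\lambda\}\cup\{b_i:i\in J\}$. Multiplication by $t$ shows that the groups $W_J\cap\mathbb Z_2$ are siblings. An isomorphism between two of them is multiplication by a unit, so each is isomorphic to at most $\lambda$ others.

## §2 Wandering models without wandering types

A *tree* is a set $S$ of pairs $(s,t)\in{}^n2\times{}^n\omega$, $n<\omega$, which contains $(\langle\rangle,\langle\rangle)$ and is closed under initial segments. A *branch over* $\alpha\in{}^\omega2$ is a $\beta\in{}^\omega\omega$ with $(\alpha\restriction n,\beta\restriction n)\in S$ for all $n$.

**2.1 Theorem.** *There are a countable theory $T_0$ and, for every tree $S$, an expansion $T_S$ of $T_0$ by countably many constants, with the following properties.*

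- *(a) $T_S$ is complete, its language does not depend on $S$, and its axioms are uniformly recursive in $S$.*
- *(b) $T_S$ is superstable, nmd and has NOTOP, and every real element has $U$-rank $\le2$.*
- *(c) If $M\models T_S$, $f\in\mathrm{Aut}(M)$ and $q\in S(M)$ is non-algebraic, possibly in an imaginary sort, then $f^n(q)$ is not almost orthogonal to $q$ for some $n\ge1$.*
- *(d) If $S$ has a branch over every $\alpha$, then $T_S$ has SB.*
- *(e) Otherwise $T_S$ does not have few siblings, and some countable model has $2^{\aleph_0}$ siblings.*

**Discussion.** Above each point of a trivial set we put chains of torsors under weakly minimal groups. In a given model the chains give the point a colour, which is not part of its type. Automorphisms of $\mathrm{acl}(\emptyset)$ translate the colours. To undo a translation one must correct the first torsor, then the second, and so on, and the constants allow this exactly along a branch of $S$.

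Torsors carrying unary predicates appear in [Go, §3], and the non-uniqueness of the models lying over a regular element is studied in [BHHL]. Coding trees by inverse systems of abelian groups is an old device; see [Ma].

We use many sorts. In the usual one-sorted form a model has in addition a set of elements without structure, which affects none of (a)–(e).

**2.2 Definition.** Let $p$ range over the primes. Let $K_{p,n}$ be the space of all functions from ${}^n\omega$ to $\mathbb F_p$, with the product topology, so $K_{p,0}=\mathbb F_p$. Let $\delta_t\in K_{p,n}$ be the characteristic function of $\{t\}$, and let $t^-$ be $t$ without its last entry.

1) A model of $T_0$ consists of the following.

- $(\alpha)$ A set $P$ with a map $a\mapsto\alpha_a\in{}^\omega2$ whose range is dense. Put $P_s=\{a:s\triangleleft\alpha_a\}$.
- $(\beta)$ For each $p$, a set $Y_p$ on which $\mathbb F_p$ acts regularly.
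- $(\gamma)$ For each $p$, $n\ge1$ and $s\in{}^n2$, an $\mathbb F_p$-vector space $G_{p,s}$ with a linear map $(u,v):G_{p,s}\to K_{p,n}\times K_{p,n-1}$ whose range is dense.
- $(\delta)$ For the same $p,s$, a set $X_{p,s}$, a map $\pi$ from it onto $P_s$, and an action of $G_{p,s}$ which is regular on each fibre of $\pi$.

For $n\ge1$ let $X_{p,n}(a)$ be the fibre of $X_{p,\alpha_a\restriction n}$ over $a$. Let $X_{p,0}(a)=Y_p$, and let $u$ be the identity on the group $\mathbb F_p$ acting on it. The last ingredient is:

- $(\varepsilon)$ Maps $\ell:X_{p,n}(a)\times X_{p,n+1}(a)\to K_{p,n}$, for all $p$, $a$ and $n\ge0$, such that
$$\ell(x+g,x'+g')=\ell(x,x')+u(g)-v(g').$$

2) The language has the predicates $P_s$, the group operations, the actions and $\pi$. It has the difference map $X_{p,s}^2\to G_{p,s}$, taken to be $0$ on pairs from different fibres. It has a relation for each value of each coordinate of $u,v,\ell$. For $s$ of length 1 it has the function $\rho:X_{p,s}\to Y_p$ defined by $\ell(\rho(x),x)=0$. The conditions in (1) are then first order.

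3) $T_S$ has constants $c_{p,s,t}\in G_{p,s}$ for $s\in{}^n2$, $t\in{}^n\omega$, $n\ge1$. If $(s,t)\notin S$ it says $c_{p,s,t}=0$. If $(s,t)\in S$ it says
$$u(c_{p,s,t})=\delta_t,\qquad v(c_{p,s,t})=\delta_{t^-}.$$

Models of $T_0$ exist by 2.5(1) below.

**2.3 Claim.** *$T_0$ and $T_S$ are complete and eliminate quantifiers.*

*Proof.* Let $M,N$ be $\aleph_1$-saturated models of $T_0$. In them the maps $(u,v)$ and $a\mapsto\alpha_a$ are onto, with uncountable fibres. Let $h$ be an isomorphism from a countable substructure $A\subseteq M$, possibly with some sorts empty, onto a substructure of $N$. We extend it to a given new element.

If the element is in $Y_p$, then $A$ meets neither $Y_p$ nor any $X_{p,s}$ with $s$ of length 1, and any image will do.

If it is in $P$ or in $G_{p,s}$, map it to an element outside $h(A)$ with the same $\alpha_a$, respectively the same $(u,v)$. By linearity and $(\varepsilon)$ this gives an isomorphism of the generated substructures.

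If it is $x\in X_{p,n}(a)$, $n\ge1$, first add $a$ and $Y_p$ to $A$. If $A$ has an element $x_0$ in this fibre, add $x-x_0$. Otherwise choose $x^-\in A\cap X_{p,n-1}(a)$ and $x^+\in A\cap X_{p,n+1}(a)$, in so far as they exist. Since $(u,v)$ is onto in $N$, some $x'\in X_{p,n}(h(a))$ satisfies
$$\ell(h(x^-),x')=\ell(x^-,x),\qquad\ell(x',h(x^+))=\ell(x,x^+).$$
The substructure generated by $A$ and $x$ is $A\cup(x+G_{p,s}(A))$, where $s=\alpha_a\restriction n$. By $(\varepsilon)$, the map $x+g\mapsto x'+h(g)$ extends $h$ to it.

So $T_0$ eliminates quantifiers. It is complete because the zeros form a substructure common to all models. In $T_S$ the non-zero constants of each $G_{p,s}$ are linearly independent, as their $u$-values are. So the axioms fix the quantifier-free type of the constants, and a saturated model of $T_0$ realizes this type. $\square_{2.3}$

**2.4 Definition.** 1) Let $K=\prod_{p,n}K_{p,n}$. We regard $\Gamma=\prod_pK_{p,0}=\prod_p\mathbb F_p$ as a subgroup of $K$.

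2) For a model $M$ let $W(M)$ be the family of the ranges of $(u,v)$ on the $G_{p,s}(M)$. For $\alpha\in{}^\omega2$ let $B_\alpha(M)\subseteq K$ be the group of all
$$\partial\bar g=\langle u(g_{p,n})-v(g_{p,n+1}):p,n\rangle,$$
where $g_{p,0}=0$ and $g_{p,n}\in G_{p,\alpha\restriction n}(M)$ for $n\ge1$. It depends only on $\alpha$ and $W(M)$.

3) Fix $\bar y^M\in\prod_pY_p(M)$. For $a\in P(M)$ choose $x_{p,n}\in X_{p,n}(a)$ in $M$, with $x_{p,0}=y^M_p$. The *colour* of $a$ is
$$\mathrm{col}(a)=\langle\ell(x_{p,n},x_{p,n+1}):p,n\rangle+B_{\alpha_a}(M).$$
By $(\varepsilon)$, the possible choices give exactly the members of this coset. Replacing $\bar y^M$ by $\bar y^M+\gamma$, where $\gamma\in\Gamma$, adds $\gamma$ to every colour.

**2.5 Claim.** *1) Any data as in 2.2(1)$(\alpha)$,$(\gamma)$, with any assignment of colours, come from a model of $T_0$.*

*2) Let $M,N\models T_S$, $W(M)=W(N)$ and $\gamma\in\Gamma$. Let $h_G$ be a family of linear injections $G_{p,s}(M)\to G_{p,s}(N)$ preserving $u,v$ and the constants. Let $h_P:P(M)\to P(N)$ be an injection preserving $a\mapsto\alpha_a$. Then $h_G\cup h_P$ extends to an embedding sending $\bar y^M$ to $\bar y^N-\gamma$ iff*
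$$\mathrm{col}(h_P(a))=\mathrm{col}(a)+\gamma\quad\text{for all }a\in P(M).$$
*The embedding is onto if $h_G$ and $h_P$ are.*

*3) A model of $T_S$ is determined up to isomorphism by $W(M)$, the dimensions of the kernels of $(u,v)$, and the number of points with each value of $(\alpha_a,\mathrm{col}(a))$.*

*Proof.* 1) Let $Y_p=\mathbb F_p$ and $\bar y=\bar0$, and for $n\geq 1$ let $X_{p,n}(a)$ be a copy of $G_{p,\alpha_a\restriction n}$. If $\langle k_{p,n}\rangle$ represents the colour wanted for $a$, put $\ell(g,g')=k_{p,n}+u(g)-v(g')$.

2) Necessity follows from the last sentence of 2.4(3). Conversely, for each $a$ the condition lets us choose elements $x_{p,n}$ over $a$, starting at $\bar y^M$, and $x'_{p,n}$ over $h_P(a)$, starting at $\bar y^N-\gamma$, with the same values of $\ell$. Send $x_{p,n}+g$ to $x'_{p,n}+h_G(g)$, where $h_G$ is the identity for $n=0$. This preserves all symbols, so it is elementary by 2.3.

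3) The map $(u,v)$ is injective on the span of the constants. So its kernel has a complement containing the constants, and $(u,v)$ maps this complement isomorphically onto its range. Hence equal invariants give bijections $h_G,h_P$ as in (2), with $\gamma=0$. $\square_{2.5}$

**2.6 Claim.** *Clauses (b) and (c) of 2.1 hold.*

*Proof.* Let $M\models T_S$. By 2.3:

$(*)_1$ If $b\notin M$ lies in $P$ or in some $G_{p,s}$, then $\mathrm{tp}(b/M)$ is determined by $\alpha_b$, respectively by $(u(b),v(b))$.

Now let $x\in X_{p,s}\setminus M$. If $\pi(x)\in M$, then $x$ is interdefinable over $M$ with an element of $G_{p,s}$. Otherwise its type over $M$ is determined by $\alpha_{\pi(x)}$ and, when defined, $\rho(x)$. So there are at most $|M|+\lambda$ one-types over $M$, and $T_S$ is superstable. By $(*)_1$ the sorts $P$ and $G_{p,s}$ have $U$-rank 1, so $X_{p,s}$ has $U$-rank 2. Also:

$(*)_2$ If a real tuple $c$ is not in $M$, then $\mathrm{dcl}(Mc)$ contains some $b$ as in $(*)_1$.

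The type of such a $b$ over $M$ extends to an $\mathrm{Aut}(\mathfrak C)$-invariant global type, so it does not fork over $\emptyset$. Hence $T_S$ is nmd.

By 2.5(3), for $\kappa=\beth_2^+$ there are at most $\kappa^\lambda=\kappa$ models of size $\kappa$. A theory with OTOP has $2^\kappa$ of them ([Sh:c, XII]). This proves (b).

For (c), let $q=\mathrm{tp}(c/M)$. It is enough to find $b\in\mathrm{acl}(Mc)\setminus M$ and $n\ge1$ such that $f^n$ fixes $\mathrm{tp}(b/M)$. For then $f^n(q)$ has a realization $c'$ with $b\in\mathrm{acl}(Mc')$, and $c,c'$ are dependent over $M$. If $c$ is real, $(*)_1$ and $(*)_2$ give this with $n=1$.

Suppose $c$ is imaginary. Then $c\in\mathrm{dcl}(Me)$ for a finite real tuple $e$. We may take $e$ to consist of new points of $P$, vectors linearly independent over $M$, and at most one element from each fibre over these points. By 2.3, $\mathrm{tp}(e/M)$ is fixed by any power of $f$ which fixes the finitely many relevant $Y_p$ pointwise.

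The geometry on $P$ is trivial, and that on each $G_{p,s}$ is linear. So all minimal types are locally modular, and as the ranks are finite $T_S$ is one-based ([Pi, Ch. 2, §5]). Hence the canonical base of $\mathrm{stp}(e/Mc)$ contains some $b\in\mathrm{acl}(e)\cap\mathrm{acl}(Mc)$ outside $M$. Only finitely many types over $M$ extend $\mathrm{tp}(e/M)$ and contain a given algebraic formula for $b$ over $e$. So a further power of $f$ fixes $\mathrm{tp}(eb/M)$. $\square_{2.6}$

**2.7 Claim.** *If $S$ has a branch over every $\alpha$, then $T_S$ has SB.*

*Proof.* First we have:

$(*)$ $\quad\Gamma\subseteq B_\alpha(M)$ for every $\alpha$ and every $M\models T_S$.

[Why? Let $\beta$ be a branch over $\alpha$ and let $\gamma\in\Gamma$. For $n\ge1$ put $g_{p,n}=-\gamma_p\,c_{p,\alpha\restriction n,\beta\restriction n}$. Then $-v(g_{p,1})=\gamma_p$, and $u(g_{p,n})=v(g_{p,n+1})$ for $n\ge1$. So $\partial\bar g=\gamma$.]

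Let $M,N$ be siblings. Embeddings preserve $u$ and $v$. So $W(M)=W(N)$, and the corresponding kernels have equal dimensions. By 2.5(2) and $(*)$, embeddings between $M$ and $N$ preserve $(\alpha_a,\mathrm{col}(a))$. So each value is taken equally often in $M$ and in $N$. By 2.5(3), $M\cong N$. $\square_{2.7}$

**2.8 Claim.** *If $S$ has no branch over $\alpha^*$, then clause (e) of 2.1 holds.*

*Proof.* All our models will have the same vector spaces. Let $G_{p,s}$ have as a basis the $c_{p,s,t}$ with $(s,t)\in S$, together with new vectors $d_{p,s,i}$ $(i<\omega)$. Define $u,v$ on the new vectors so that:

- (i) for each $p,s$, the pairs $(u(d_{p,s,i}),v(d_{p,s,i}))$ form a dense set;
- (ii) for each $p$ and $n\ge1$, the vectors $u(d_{p,s,i})$ with $s\in{}^n2$ and $v(d_{p,s,i})$ with $s\in{}^{n+1}2$ are together linearly independent modulo the finitely supported functions in $K_{p,n}$.

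This takes countably many steps. It is possible because non-empty open subsets of $K_{p,n}$ are uncountable for $n\ge1$. For these spaces:

$(*)_1$ $\quad\Gamma\cap B_{\alpha^*}=\{0\}$.

[Why? Suppose $\partial\bar g=\gamma\in\Gamma$ and $\gamma_p\ne0$. For $n\ge1$ we have $u(g_{p,n})=v(g_{p,n+1})$, so by (ii) no new basis vector occurs in $g_{p,n}$. Thus
$$g_{p,n}=\sum_t r(t)\,c_{p,\alpha^*\restriction n,t},$$
a finite sum, where $r(t)\neq0$ only if $(\alpha^*\restriction n,t)\in S$. Put $r(\langle\rangle)=-\gamma_p$. The equation $\partial\bar g=\gamma$ now gives $r(t)=\sum_kr(t^\frown\langle k\rangle)$ for every $t$. So each $t$ with $r(t)\ne0$ has an immediate successor with the same property. Starting from $\langle\rangle$ we get a branch over $\alpha^*$, a contradiction.]

Let $e=(1,1,\dots)\in\Gamma$. It has infinite order, so by $(*)_1$ the elements $ke$ $(k\in\mathbb Z)$ are distinct modulo $B_{\alpha^*}$. Fix a countable dense $Q\subseteq{}^\omega2\setminus\{\alpha^*\}$. For a sequence $\bar\mu=\langle\mu_k:k<\omega\rangle$ of non-zero cardinals, 2.5(1) gives a model $N_{\bar\mu}$ of $T_S$ whose points are as follows:

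- for each $k<\omega$, $\mu_k$ points with $\alpha_a=\alpha^*$ and colour $ke$;
- for each $(\alpha,k)\in Q\times\mathbb Z$, one point with $\alpha_a=\alpha$ and colour $ke$.

By 2.5(2), with $h_G$ the identity and $\gamma=e$:

$(*)_2$ If $\mu_k\le\nu_{k+1}$ for all $k$, then $N_{\bar\mu}$ embeds in $N_{\bar\nu}$.

An isomorphism adds one fixed $\gamma$ to all colours. So it preserves the sizes of the colour classes over $\alpha^*$, and therefore:

$(*)_3$ If $N_{\bar\mu}\cong N_{\bar\nu}$, then $\{\mu_k:k<\omega\}=\{\nu_k:k<\omega\}$.

Thus for any $\theta$ the sequences $(\kappa,\theta,\theta,\dots)$, with $0<\kappa<\theta$, give pairwise non-isomorphic siblings. The sequences with $\mu_k\in\{2k+1,2k+2\}$ give $2^{\aleph_0}$ countable ones. $\square_{2.8}\ \square_{2.1}$

**2.9 Conclusion.** *1) Conjecture $\bigotimes$ is false. It remains false if pairwise almost orthogonality is replaced by the product condition of [GL1].*

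*2) For every $\mathbf\Pi^1_2$ set $Z\subseteq{}^\omega2$ there is a continuous map $z\mapsto T_{S(z)}$ such that $T_{S(z)}$ has SB if $z\in Z$, and does not have few siblings if $z\notin Z$.*

*3) No $\mathbf\Sigma^1_2$ condition, and in particular no $\mathbf\Pi^1_1$ condition, characterizes SB. This holds even among the expansions of the single classifiable nmd theory $T_0$ by countably many constants.*

*Proof.* 1) Take $S=\{(\langle\rangle,\langle\rangle)\}$ in 2.1.

2) By the normal form for analytic sets, there is a tree $R$ on $2\times2\times\omega$ with
$$z\in Z\iff\forall\alpha\,\exists\beta\,\forall n\ (z\restriction n,\alpha\restriction n,\beta\restriction n)\in R.$$
Let $S(z)$ consist of the root and the pairs $(s,t)$ with $(z\restriction\ell g(s),s,t)\in R$. Each sentence is decided by finitely many axioms of $T_{S(z)}$, so the map is continuous. Apply 2.1(d),(e).

3) Apply (2) to a $\mathbf\Pi^1_2$ set which is not $\mathbf\Sigma^1_2$. $\square_{2.9}$

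In 2.8 the colours were moved by an automorphism of $\mathrm{acl}(\emptyset)$. A smaller example shows that they can move without one.

**2.10 Claim.** *There is a countable superstable nmd theory $T^*$ with NOTOP such that:*

*1) $T^*$ does not have few siblings, although $\mathrm{acl}^{eq}(\emptyset)=\mathrm{dcl}^{eq}(\emptyset)$;*

*2) $T^*$ is the theory induced on a $\emptyset$-definable set in a theory with SB. So Conjecture 2.2 of [Go] is false.*

*Proof.* A model of $T^*$ has a group $G\models\mathrm{Th}(\mathbb Z,+,1)$, with its residue map $u:G\to\hat{\mathbb Z}$, and a connected groupoid with an infinite set $P$ of objects. The group $G$ acts regularly on the arrows from $a$ to $b$, for all $a,b\in P$. The map $u$ is also defined on arrows, and
$$(z+g)z'=z(z'+g)=zz'+g,\qquad u(zz')=u(z)+u(z'),\qquad u(z+g)=u(z)+u(g).$$
The language has the group and groupoid operations, the action, the difference of parallel arrows, and predicates for $u$ modulo each $n$.

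Completeness and quantifier elimination are proved as in 2.3. A new element of $G$ is handled by quantifier elimination for $(\mathbb Z,+,1)$ with congruences. A new object goes to any new object. A new arrow either differs from an old one by an element of $G$, or joins two components of the substructure. In the second case it goes to any arrow with the right ends and the same $u$.

Fix an object $a_0$ and arrows $z_a$ from $a_0$ to each $a$, and put $\mathrm{col}(a)=u(z_a)+u(G)\in\hat{\mathbb Z}/u(G)$. Every arrow is uniquely of the form $z_bz_a^{-1}+g$. Hence, as in 2.5, every colouring occurs up to an additive constant, and:

$(*)$ Between models with the same $u(G)$, an embedding of the groups and an injection $h$ of the objects extend to an embedding iff $\mathrm{col}(h(a))-\mathrm{col}(a)$ is constant. The extension is onto if both maps are.

The group $G$ is determined by $u(G)$ and the dimension of the $\mathbb Q$-space $\ker u$. So the counts of types and models in 2.6 apply, as do $(*)_1$ and $(*)_2$ there. Thus $T^*$ is superstable, nmd and has NOTOP.

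1) Take $G=\mathbb Z$, an $e\in\hat{\mathbb Z}$ of infinite order modulo $\mathbb Z$, and $\mu_k$ objects of colour $ke$. By $(*)$, statements $(*)_2$ and $(*)_3$ of 2.8 hold. So $T^*$ does not have few siblings.

The type over $\emptyset$ of a finitely generated substructure has an $\mathrm{Aut}(\mathfrak C)$-invariant global extension: declare its objects new, and its group linearly disjoint from $G(\mathfrak C)$ over $\mathbb Z$. So all types of real tuples over $\emptyset$ are stationary, and $\mathrm{acl}^{eq}(\emptyset)=\mathrm{dcl}^{eq}(\emptyset)$.

2) Name $a_0$. The constant in $(*)$ must then be $0$, so SB follows as in 2.7. Consider the definable set made of $G$, the objects other than $a_0$, and the arrows between them. By quantifier elimination, the $\emptyset$-definable relations induce on it exactly the structure of a model of $T^*$. $\square_{2.10}$

## Appendix

The criterion of [GL1] is $\Pi^1_1$, so for countable weakly minimal theories SB does not depend on the transitive model of ZFC in which it is evaluated. One may ask the same for a given countable $T$:

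$(*)_T$ If $T$ has SB in a transitive model of ZFC containing $T$, does $T$ have SB?

If ZFC has a transitive set model, the answer is negative for some decidable $T$ of $U$-rank 2. The statement "every countable model of ZFC is ill-founded" is $\Pi^1_2$. So there is a recursive tree $S$ such that, provably in ZFC, the statement holds iff $S$ has a branch over every $\alpha$. The theory $T_S$ is complete and recursively axiomatized, hence decidable. The statement is false, but it holds in a transitive model $V_0$ of ZFC of least height. By 2.1, $T_S$ has SB in $V_0$, while in fact it has arbitrarily large families of non-isomorphic siblings.

The criterion in 1.5 is as simple as 2.9 permits. For theories as in 1.2, recurrence says that for all countable $M,C,f$ there is a countable model containing the configuration of 1.4(4). A countable sum is just an atomic model over independent summands. Atomicity and independence over a model are arithmetical in the elementary diagram. So recurrence is $\Pi^1_2$, and by 2.9(2) having few siblings is $\Pi^1_2$-complete among these theories.

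We have not decided whether forcing can change SB. Nor have we decided the remaining conjectures of [Go], that SB survives naming constants and that its failure always gives an infinite family of siblings.
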